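# Calculable Vacua and Phase Transitions in Softly Broken Supersymmetric QCD

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $SU(N)$ supersymmetric QCD with $N+1\le N_f<3N/2$ flavors and small gaugino and squark masses, without assuming a canonical Kähler potential. Suppose that the two soft masses are comparable at a scale $S_0$ far above the strong scale $\Lambda$, as in gauge mediation. In most of this range of $N_f$, the tachyonic direction of the magnetic theory then ends in a weakly coupled vacuum, at field values $\Lambda(\Lambda/S_0)^p$ up to logarithms. We compute $p$ exactly. Minimizing the potential over the whole weakly coupled region, we find a baryonic phase, a mesonic phase and a phase with the symmetries of ordinary QCD, and we locate the first-order transitions between them. The transitions occur at soft masses parametrically smaller than $\Lambda$. Outside a calculable window around anomaly mediation, the true ground state breaks the vector-like symmetries, whatever the potential at the strong scale may be.

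## 1 Introduction

Seiberg duality [1] provides a weakly coupled infrared (IR) description of $SU(N)$ supersymmetric (SUSY) QCD with $N+1\le N_f<3N/2$ flavors. It is natural to ask whether it also determines the vacuum when the squarks and gauginos receive small masses [2]. Cheng and Shadmi [3] generated these masses by gauge mediation and followed them into the magnetic theory, whose Kähler potential they took to be canonical at the messenger threshold. They found that either the dual squarks or the mesons become tachyonic, with the choice depending in general on unknown magnetic couplings. They proposed that a critical gaugino mass separates the two resulting patterns of symmetry breaking, and they expected the breaking to occur at the strong scale $\Lambda$.

Two developments followed. First, Arkani-Hamed and Rattazzi [4] obtained the IR limits of the soft masses exactly, and Luty and Rattazzi [5] gave their running to all orders. For a positive ultraviolet squark mass the dual squarks are tachyonic, and the location of the vacuum was left undetermined. Abel, Buican and Komargodski [6] obtained a calculable vacuum by gauging baryon number. Ref. [4] also argued that vector-like symmetries are broken. Since QCD preserves them [7], a phase transition is required, and it was placed at soft masses of order $\Lambda$.

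Second, Murayama [8] found that the special soft terms of anomaly mediation give a calculable vacuum with the symmetries of QCD. Csáki et al. [9] examined the baryonic and mixed branches of that theory and found no runaway for $N_f\lesssim1.43N$ (see also [10]).

Here we treat general flavor-symmetric soft terms. Define

$$
\bar N=N_f-N,\qquad b=3N-N_f,\qquad \bar b=3N-2N_f=N_f-3\bar N ,
$$

$$
a_q=\frac{N_f\bar b-\bar N^2+1}{\bar b\,(2N_f+\bar N)},\qquad
a_M=\frac{N\bar N-2}{\bar b\,(2N_f+\bar N)},\qquad
\nu=\frac{\bar N}{N-\bar N}. \tag{1}
$$

In our range $a_M>0$, $2a_q+a_M=1$ and $\nu<1$. The inequality $a_q>0$ is the no-runaway condition of [9].

The soft terms have two renormalization group (RG) invariants. One, $m$, plays the role of the gravitino mass of anomaly mediation. The other, $m_0^2$, measures the departure of the squark mass squared from its anomaly-mediated value. Set

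$$
\ell=\ln\frac{\Lambda}{m},\qquad \xi=\frac{4\nu^2\bar b}{b}\,\frac{m_0^2}{m^2}\,\ell^2 . \tag{2}
$$

Our main result holds for $a_q>0$ and $|m_0^2|\ll m^2\ll\Lambda^2$. In the entire region where the magnetic theory is weakly coupled, the lowest state is the following.

| Range | Vacuum | Unbroken continuous symmetry |
|---|---|---|
| $\xi>a_q$ | baryonic | $SU(\bar N)_L\times SU(N)_L\times SU(N_f)_R\times U(1)'$, or $L\leftrightarrow R$ |
| $-a_M/2<\xi<a_q$ | QCD-like | $SU(N_f)_V\times U(1)_B$ |
| $\xi<-a_M/2$ | mesonic | $SU(N)_V\times SU(\bar N)_L\times SU(\bar N)_R\times U(1)'$ |

The transitions are first order, and the critical values of $\xi$ have corrections $O(\ln\ell/\ell)$. The condition $|m_0^2|\ll m^2$ is not a tuning. It holds whenever the gaugino and squark masses are comparable at a scale where the electric theory is weakly coupled.

The soft-term map is that of [4,5], and the QCD-like vacuum is that of [8]. The other two symmetry patterns were proposed in [3]. Stabilization of a flat direction at the zero of a running mass is also a familiar mechanism [11], invoked in [3] for the mesons. What is new is that the baryonic and mesonic vacua lie at calculable points far below $\Lambda$. The comparison with all other weakly coupled configurations and the phase boundaries are new as well.

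We assume Seiberg duality and ordinary effective field theory power counting, and we work at fixed $N$ and $N_f$. As in [8,9], we cannot exclude a still lower state at fields of order $\Lambda$ or larger. Section 5.3 gives conclusions about the true ground state that are free of this limitation.

Section 2 sets up the theory, and section 3 solves for the running soft masses. We construct the vacua in section 4 and compare them in section 5. Section 6 applies the results to gauge mediation, and section 7 concludes. Two bounds used in section 5 are derived in the appendices.

## 2 Framework

The electric theory has quarks $Q,\bar Q$, no superpotential, a gaugino mass $\tilde M_g$ and a common squark mass squared $\tilde m_Q^2$. We use the following result of [4,5]. Up to corrections suppressed by powers of the soft masses over $\Lambda$, the soft terms enter only through the holomorphic scale and an RG-invariant quark wavefunction,

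$$
\Lambda_h=\Lambda\,(1+\theta^2m),\qquad Z=1-\theta^2\bar\theta^2m_0^2 . \tag{3}
$$

The theory is invariant under $Q\to Q/\chi$, $\bar Q\to\bar Q/\chi$, $Z\to\chi^\dagger Z\chi$, $\Lambda_h^b\to\chi^{-2N_f}\Lambda_h^b$, with $\chi$ chiral. The invariant scale is

$$
I=\Lambda_h^\dagger Z^{2N_f/b}\Lambda_h . \tag{4}
$$

An R rotation makes $m$ real and non-negative. At a scale $\mu\gg\Lambda$, to leading order in the gauge coupling,

$$
\tilde M_g(\mu)=\frac{m}{2\ln(\mu/\Lambda)},\qquad
\tilde m_Q^2(\mu)=m_0^2+R_c\,\tilde M_g^2(\mu),\qquad
R_c=\frac{N^2-1}{Nb}. \tag{5}
$$

Comparable masses at $\mu=S_0$ therefore give $m_0^2/m^2=O(1/\ln^2(S_0/\Lambda))$.

The magnetic theory has gauge group $SU(\bar N)$, dual quarks $q,\bar q$ and mesons $M$. We normalize them by $M=Q\bar Q/\Lambda_h$ and $q^{\bar N}=Q^N/\Lambda_h^{N-\bar N}$. The magnetic holomorphic scale is then $\Lambda_h$, up to a phase, and $W=M^i_j\,q_i\cdot\bar q^j$. For $\bar N=1$ there is no gauge group, and $W$ contains the extra term $-\det M/\Lambda_h^{\bar b}$ [1].

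The rescaling symmetry fixes the dependence of the Kähler potential on $Z$ [4]:

$$
K=z_q(L)\,Z^{-\bar b/b}\,(q^\dagger q+\bar q^\dagger\bar q)+z_M(L)\,Z^{2\bar b/b}\,{\rm Tr}\,M^\dagger M+\dots,
\qquad L=\tfrac12\ln\frac{I}{\mu^2}. \tag{6}
$$

The normalizations of $z_q$ and $z_M$ are unknown. So are the omitted operators, which are suppressed by powers of the fields over $\Lambda$. We will need neither.

It is convenient to define

$$
\kappa=\frac{\bar b}{b}\,m_0^2,\qquad k_q=-1,\qquad k_M=2 . \tag{7}
$$

Then $[L]_{\theta^2}=m/2$ and $[L]_{\theta^2\bar\theta^2}=-N_f\kappa/\bar b$. We also write $L$ for the lowest component, $\ln(\Lambda/\mu)$.

## 3 Soft masses in the magnetic theory

A soft mass squared is minus the $\theta^2\bar\theta^2$ component of the logarithm of the corresponding coefficient in (6). With primes denoting $d/dL$,

$$
\tilde m_i^2(L)=\kappa\Big[k_i+\frac{N_f}{\bar b}(\ln z_i)'\Big]-\frac{m^2}{4}(\ln z_i)'' , \tag{8}
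$$

in agreement with Eq. (3.4) of [5]. We need the approach of this expression to its IR limit.

Let $\alpha_m=g^2/16\pi^2$ and $\alpha_\lambda=\lambda^2/16\pi^2$, where $g$ and $\lambda$ are the physical gauge and Yukawa couplings, and let $c_q=(\bar N^2-1)/2\bar N$. The one-loop equations are [3]

$$
\begin{aligned}
(\ln z_q)'&=2N_f\alpha_\lambda-4c_q\alpha_m, &\qquad (\ln z_M)'&=2\bar N\alpha_\lambda,\\
\alpha_m'&=-2\bar b\,\alpha_m^2, & (\ln\alpha_\lambda)'&=-2(\ln z_q)'-(\ln z_M)' .
\end{aligned} \tag{9}
$$

Including higher loops, $\alpha_m=(2\bar bL)^{-1}[1+O(\ln L/L)]$. The ratio $y=\alpha_m/\alpha_\lambda$ obeys

$$
y'=-2\alpha_m\big[(4c_q+\bar b)\,y-(2N_f+\bar N)\big]+O(\alpha_m^2). \tag{10}
$$

The homogeneous solution decays as $L^{-1-4c_q/\bar b}$. Hence $y=(2N_f+\bar N)/(4c_q+\bar b)+O(1/L)$, whatever the couplings are near $\Lambda$. Substituting in (9) gives

$$
(\ln z_i)'=\frac{a_i}{L}\Big[1+O\Big(\frac{\ln L}{L}\Big)\Big], \tag{11}
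$$

with $a_q$ and $a_M$ as in (1). For $\bar N=1$ the single equation $\alpha_\lambda'=-(4N_f+2)\alpha_\lambda^2$ gives the same result. Eq. (11) may be differentiated, because each derivative can be evaluated with the beta functions. Therefore

$$
\tilde m_q^2=\tilde m_{\bar q}^2=-\kappa+\frac{a_q\,m^2}{4L^2},\qquad
\tilde m_M^2=2\kappa+\frac{a_M\,m^2}{4L^2}, \tag{12}
$$

where each term has relative corrections $O(\ln L/L)$. The three masses squared add up to $m^2/4L^2$, which reproduces the IR sum rule of [3].

For $\kappa\ne0$, either the dual squarks or the mesons are tachyonic as $L\to\infty$. If the corresponding $a_i$ is positive, their mass squared becomes positive at higher scales. It vanishes near

$$
L_*=\frac m2\sqrt{\frac{a_q}{\kappa}}\quad(\kappa>0),\qquad\qquad
L_*=\frac m2\sqrt{\frac{a_M}{2|\kappa|}}\quad(\kappa<0). \tag{13}
$$

For $|\kappa|\ll m^2$ we have $L_*\gg1$, so the sign changes at weak coupling.

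## 4 Vacua and symmetry breaking patterns

### 4.1 The potential along a flat direction

Consider a flat direction parametrized by one chiral field $\phi$, which is a dual squark or a meson, with $k$ and $a$ chosen accordingly. The symmetries restrict its effective Kähler potential to

$$
K=e^{\,u+h(s)},\qquad u=\ln\big(Z^{k\bar b/b}\phi^\dagger\phi\big),\qquad s=\tfrac12(\ln I-u), \tag{14}
$$

for some function $h$. With $G=m-F_\phi/\phi$,

$$
\frac{[K]_{\theta^2\bar\theta^2}}{K}=\Big|m-\Big(1-\frac{h'}2\Big)G\Big|^2+\frac{h''}{4}|G|^2-\kappa\Big[k+h'\Big(\frac{N_f}{\bar b}-\frac k2\Big)\Big].
$$

Eliminating $G$, we obtain

$$
V=K\,U(s),\qquad U=\kappa\Big[k+h'\Big(\frac{N_f}{\bar b}-\frac k2\Big)\Big]-\frac{m^2\,h''}{(2-h')^2+h''}. \tag{15}
$$

This is exact at second order in the soft masses. As a check, the classical electric Kähler potential on the baryonic direction has $h'=2(N-\bar N)/N$. Eq. (15) then gives $U=m_0^2$, as it should.

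For $s\gg1$, $K$ is given by (6) with $\mu$ equal to the masses induced by $\phi$, up to loop corrections. Thus $L=s+O(\ln s)$, and $h'$ has the expansion (11). It follows that

$$
U=k\kappa\,[1+O(1/s)]+\frac{a\,m^2}{4s^2}\,[1+O(\ln s/s)] . \tag{16}
$$

Suppose that $k\kappa<0$ and $a>0$. Then $U$ is positive for $1\ll s<s_1$ and negative for $s>s_1$, where $s_1=L_*+O(\ln L_*)$. Its slope at $s_1$ is $-2|k\kappa|/L_*$ to leading order. Since $d\ln K/ds=-2+O(1/s)$, the potential near $s_1$ is

$$
V\simeq-\frac{2|k\kappa|}{L_*}\,K(s_1)\,(s-s_1)\,e^{-2(s-s_1)} .
$$

It has a nondegenerate minimum at $s\simeq s_1+\frac12$. The canonically normalized vacuum expectation value (vev) $\phi_*$, the energy and the radial mass are

$$
\ln\frac{\Lambda}{\phi_*}=L_*+O(\ln L_*),\qquad
V_*\simeq-\frac{|k\kappa|}{L_*}\,K,\qquad
m_{\rm rad}^2\simeq\frac{V''}{2K}\simeq\frac{2|k\kappa|}{L_*}. \tag{17}
$$

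Energies are measured from the origin. The operators omitted in (6) are suppressed here by powers of $e^{-L_*}$.

We will also need directions with several vevs. Let $\rho^2=|q|^2+|\bar q|^2+|M|^2$, with the fields canonically normalized at $\mu=\lambda\rho$. The auxiliary fields are $F_i/\phi_i=O(m/L)$. In the loop expansion of $K$, each loop therefore costs a factor $1/L$. Taking the $\theta^2\bar\theta^2$ component costs a factor $m^2/L^2$ or $\kappa$. The perturbative potential on any classical flat direction is then

$$
V_{\rm pert}=\tilde m_q^2(L)\,(|q|^2+|\bar q|^2)+\tilde m_M^2(L)\,|M|^2+O\Big(\frac{m^2\rho^2}{L^3}+\frac{|\kappa|\rho^2}{L}\Big), \tag{18}
$$

with $\tilde m_i^2$ given by (8).

### 4.2 The baryonic vacuum

Let $\kappa>0$ and $a_q>0$, and take

$$
q=v\,\big(\,\mathbf 1_{\bar N}\;\;0\,\big),\qquad \bar q=0,\qquad M=0 . \tag{19}
$$

Eq. (17) applies with $\phi_*=v$ and $K\simeq\bar Nv^2$. The gauge group is completely higgsed, and the global symmetry is that in the first row of the table.

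We must check the remaining directions. The vector multiplets, all of $\bar q$, and $\bar N$ rows of $M$ have supersymmetric masses of order $gv$ or $\lambda v$. These are much larger than $m$ as long as $\ell-L_*\gg\ln\ell$. Apart from the radial mode, the light scalars in $q$ are the $2N\bar N+1$ Goldstone bosons.

The only other light scalars form an $N\times N_f$ block of $M$. The unbroken $SU(N_f)_R$ forbids tadpoles and holomorphic masses for this block. By (12) and (13), its mass squared is

$$
\tilde m_M^2(L_*)\simeq\kappa\Big(2+\frac{a_M}{a_q}\Big)=\frac{\kappa}{a_q}>0 . \tag{20}
$$

Thus (19) is a local minimum. The baryonic runaway stops at $v\ll\Lambda$, with no interaction added to the theory.

### 4.3 The mesonic vacuum

Let $\kappa<0$, with either sign of $a_q$. Give $M$ nonzero singular values $x_1,\dots,x_N$, which is the largest rank allowed on the moduli space. The $\bar N$ massless flavors confine at a scale $\Lambda_N$. Up to powers of $L$,

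$$
\Lambda_N^{2\bar N}\sim x_1\cdots x_N\,\Lambda^{-\bar b}. \tag{21}
$$

Their composite mesons pair up with the lower $\bar N\times\bar N$ block of $M$, and the quantum constraint makes the dual baryons condense [1,3]. For $\bar N=1$ the determinant term has the same effect. This sector adds $O(\Lambda_N^2)$ to $K$, which is smaller than $x_i^2$ by a power of $x_i/\Lambda$.

The one-loop Kähler potential is a sum over the massive flavors, so different $x_i$ first couple at two loops. The counting that led to (18) gives, for $L\simeq L_*$,

$$
V=\sum_iV_1(x_i)+O(m^2\rho^2/L^4). \tag{22}
$$

Here $V_1$ has the form found in section 4.1, with $k=2$ and $a=a_M$. Its minimum has depth and curvature of order $m^2x^2/L^3$, which dominate the remainder. There is thus a unique minimum near the point where every $x_i$ minimizes $V_1$. By permutation symmetry it has

$$
M={\rm diag}(\,\underbrace{x,\dots,x}_{N}\,,0,\dots,0), \tag{23}
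$$

and (17) applies with $\phi_*=x$ and $K\simeq Nx^2$.

The other light scalars are Goldstone bosons, except for the magnitude of the ratio of the two baryon condensates. This modulus cannot run away, since

$$
\tilde m_q^2(L_*)\simeq|\kappa|\Big(1+\frac{2a_q}{a_M}\Big)=\frac{|\kappa|}{a_M}>0 . \tag{24}
$$

It settles at $|q|,|\bar q|\ll x$. Its precise value affects neither the leading energy nor the continuous symmetry, which is that in the last row of the table. The construction requires $\Lambda_N\gg m$, that is, $2\bar N\ell/N-L_*\gg\ln\ell$.

### 4.4 The QCD-like vacuum

If all dual quarks are massive, the low energy superpotential is $W=\bar N(\Lambda_h^{-\bar b}\det M)^{1/\bar N}$ [1]. In terms of canonical singular values, define

$$
w=\frac{|W|}{\bar N}=\Big(\Lambda_1^{-\bar b}\prod_{i=1}^{N_f}x_i\Big)^{1/\bar N},
$$

where $\Lambda_1$ differs from $\Lambda$ by a constant times a power of $L$. With $\vartheta=\arg W$, Eq. (3) gives

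$$
V=w^2\sum_{i=1}^{N_f}\frac1{x_i^2}+2\bar b\,m\,w\cos\vartheta+V_{\rm pert}. \tag{25}
$$

If the ratios of the $x_i$ are at most powers of $L$, the first two terms have relative corrections $O(\ln L/L)$.

At fixed $w$, the inequality of arithmetic and geometric means shows that these two terms are smallest for equal $x_i$ and $\cos\vartheta=-1$. Minimizing over the common value $x_Q$ gives $w/x_Q^2=\bar bm/N$. Hence

$$
x_Q\simeq\Lambda_1\Big(\frac{\bar b\,m}{N\Lambda_1}\Big)^{\nu},\qquad
V_Q\simeq-\frac{\bar b^2(N-\bar N)}{N^2}\,m^2x_Q^2 . \tag{26}
$$

This is the vacuum of [8]. Its non-Goldstone mesons have masses squared of order $m^2$, so $V_{\rm pert}$ is a small perturbation. It remains a local minimum for all $|\kappa|\ll m^2$.

## 5 The phase diagram

We define the weak region by $L\ge L_{\min}$, where $L=\ln(\Lambda/\lambda\rho)$ and $L_{\min}$ is a large constant independent of the soft terms. Below, $C$ denotes positive constants that depend only on $N$ and $N_f$ and may differ between occurrences. In sections 5.1 and 5.2 we take $a_q>0$ and $|\kappa|\ll m^2$, with $L_*\gg L_{\min}$.

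### 5.1 Lower bounds on the potential

The difficulty is that a general background leaves a light sector which can become strongly coupled. We will bound its effect without solving it.

Let $V_{\rm SUSY}$ be the potential in the absence of soft terms, including nonperturbative effects. Appendix A shows that

$$
V\ge\tfrac12V_{\rm SUSY}-Cm^2\rho^2 \tag{27}
$$

for $\rho>m\ell^C$, and that $V\ge-m^4\ell^C$ for smaller $\rho$. The latter energy is negligible compared with $V_Q$, because $\nu<1$. We may therefore assume $\rho>m\ell^C$.

Call a vev large if it exceeds $\rho_0=\rho/L^2$. If some vev lies near $\rho_0$, we lower $\rho_0$ by a few powers of $L$ to obtain a clean separation. Between $\rho$ and $\rho_0$ the couplings change by a relative amount $O(\ln L/L)$. Any confinement scale lies far below $\rho_0$. Indeed, even with no light flavors it is only $\rho\,e^{-\bar bL/3\bar N}$, up to powers of $L$.

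If $V<0$, the large vevs must lie along a classical flat direction. Otherwise their tree-level energy would make (27) positive.

These directions are easily listed. In color space, the D-terms require $qq^\dagger-\bar q^\dagger\bar q\propto\mathbf 1$. The meson F-terms require the two non-negative matrices in this difference to have orthogonal ranges. So one of them vanishes, and the other is proportional to the identity. There are two possibilities:

- **Higgsed backgrounds.** One of $q,\bar q$ is large and has the form (19). The meson $M$ may also be nonzero, with rank at most $N$.
- **Rank-$r$ backgrounds.** No dual squark vev is large, and $r\ge1$ singular values of $M$ are large.

In a higgsed background only moduli remain light, they have no superpotential, and the potential is $V_{\rm pert}$ up to power corrections. In a rank-$r$ background with $r<N_f$, at least one flavor is light. Appendix A shows that the light sector then lowers the energy by at most $Cm^2\rho_0^2$. In both cases,

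$$
V\ge V_{\rm pert}-C\,\frac{m^2\rho^2}{L^4}\qquad(\text{higgsed, or }r<N_f). \tag{28}
$$

For $r=N_f$ the potential is (25).

Finally, a background with $r>N$ is away from the quantum moduli space. Appendix B shows that $V_{\rm SUSY}\ge L^{-C}\Lambda_N^4$ there, with $\Lambda_N$ formed from the $N$ largest singular values as in (21). By (21) and (26), $\Lambda_N^4/(m^2\rho^2)$ equals $(\rho/x_Q)^{2/\nu}$ up to powers of $\ell$. Eq. (27) then gives

$$
V>0\qquad\text{for } r>N \text{ and } \rho>x_Q\,\ell^C . \tag{29}
$$

### 5.2 The lowest state

We first minimize over higgsed backgrounds and those with $r\le N$, assuming that the vacuum of section 4.2 or 4.3 is within its range of validity. Let $L_1=L_*+O(\ln L_*)$ be the zero of the running mass that changes sign. For a large enough constant $C$, there are three ranges.

1. For $L<L_1-C$, both masses squared are positive and dominate the errors in (18) and (28). Hence $V>0$.
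2. For $L>L_1+C$, we have $V\ge-{\rm const}\cdot|\kappa|\rho^2(L-L_1)/L_1$. Since $\rho^2\propto Le^{-2L}$, this lies above $V_*$.
3. For $|L-L_1|\le C$, the mass squared that changes sign is $O(\kappa/L_*)$. The other is positive and of order $|\kappa|$, by (20) or (24). Negative energy then requires the fields with the larger mass to carry at most a fraction $O(1/L_*)$ of $\rho^2$.

In the third range, for $\kappa>0$, the expansion about (19) applies and the minimum is at $M=0$. For $\kappa<0$, the positive mass (24) drives the dual squarks below $\rho_0$. We are left with (22), containing at most $N$ terms, and each term is minimized separately. The minimum over these backgrounds is therefore the baryonic vacuum for $\kappa>0$ and the mesonic vacuum for $\kappa<0$.

It remains to compare with $r>N$. From (17) and (26),

$$
\ln\frac{|V_*|}{m^2\Lambda^2}=-2L_*+O(\ln L_*),\qquad
\ln\frac{|V_Q|}{m^2\Lambda^2}=-2\nu\ell+O(\ln\ell). \tag{30}
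$$

Let $C_0$ be a sufficiently large constant.

Suppose that $L_*<\nu\ell-C_0\ln\ell$. By (27), every configuration with $\rho\le x_Q\ell^C$ lies above $V_*$. For larger $\rho$, Eq. (29) excludes $r>N$. The baryonic or mesonic vacuum is then the lowest state.

Suppose instead that $L_*>\nu\ell+C_0\ln\ell$, which includes $\kappa=0$. By (27), every configuration with $L\ge L_1-C$ lies above $V_Q$. For smaller $L$ the right-hand side of (28) is positive, so only $r=N_f$ can have negative energy. There $V_{\rm pert}>0$, and the minimization in section 4.4 selects the QCD-like vacuum.

The phase boundary is thus

$$
L_*=\nu\,\ell+O(\ln\ell). \tag{31}
$$

Using (13), the QCD-like vacuum is the lowest state for

$$
-\frac{a_M}{8\nu^2\ell^2}<\frac{\kappa}{m^2}<\frac{a_q}{4\nu^2\ell^2}, \tag{32}
$$

with relative corrections $O(\ln\ell/\ell)$ to the endpoints. This is the result stated in the introduction. In the variable $\xi$, the window has width $a_q+a_M/2=1/2$ for every $N$ and $N_f$ with $a_q>0$.

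Since $\bar b=N-2\bar N>0$, we have $\nu<2\bar N/N<1$. The baryonic and mesonic vacua therefore persist as local minima beyond (31). The QCD-like vacuum is also a local minimum on both sides. The lowest state must consequently jump, so the transitions are first order. We have not resolved the interior of the strip of width $O(\ln\ell)$ in (31).

### 5.3 Consequences for the true ground state

We now allow any ratio $\kappa/m^2$ and either sign of $a_q$. Put $\hat m^2=m^2+|\kappa|\ll\Lambda^2$.

As $\hat m/\Lambda\to0$, a ground state must approach the supersymmetric moduli space. Every point of that space other than the origin breaks $SU(N_f)_V\times U(1)_B$, because ${\rm rank}\,M\le N<N_f$ [4]. A ground state preserving this symmetry must therefore lie in the weak region, with $q=\bar q=0$ and $M\propto\mathbf 1$. By (25), its energy satisfies

$$
V\gtrsim-\hat m^2\Lambda^2\,(\hat m/\Lambda)^{2\nu}, \tag{33}
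$$

up to powers of $\ln(\Lambda/\hat m)$. A single configuration with parametrically lower energy is enough to exclude it.

Let $a_q>0$, and let $\kappa/m^2$ lie outside (32) by a fixed factor. Choose $s=(1-\eta)\,\nu\ln(\Lambda/\hat m)$ on the tachyonic direction, with $\eta$ small and fixed. Eq. (16) gives $U<0$ there, and $|V|$ exceeds the magnitude of (33) by a factor $(\Lambda/\hat m)^{2\eta\nu}$, up to logarithms.

Now let $a_q<0$, and fix a large number $s_0$. If $\kappa\ge-|a_q|m^2/8s_0^2$, Eq. (16) is negative on the baryonic direction at $s=s_0$. Otherwise it is negative on the mesonic direction at $s^2=2a_Ms_0^2/|a_q|$. In either case $V\le-\hat m^2\Lambda^2/C$, far below (33).

We conclude that the true ground state breaks the vector-like symmetries outside the window (32) if $a_q>0$, and for all small flavor-symmetric soft terms if $a_q<0$. This conclusion was previously reached for a squark mass that dominates the potential [4], and for pure anomaly mediation with $a_q<0$ [9]. In particular, any fixed nonzero $m_0^2/m^2$, however small, prevents the vacuum of [8] from being the ground state as $m/\Lambda\to0$.

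## 6 Gauge mediation and increasing SUSY breaking

Specify the soft terms at a scale $S_0\gg\Lambda$, and define

$$
R=\frac{\tilde m_Q^2(S_0)}{\tilde M_g^2(S_0)},\qquad \ell_0=\ln\frac{S_0}{\Lambda}.
$$

For fixed $R\ne R_c$, Eq. (5) gives $\kappa=(\bar b/b)(R-R_c)\,m^2/4\ell_0^2$, with relative corrections $O(\ln\ell_0/\ell_0)$. Thus $L_*=p\,\ell_0+O(\ln\ell_0)$, where

$$
p^2=\frac{b\,a_q}{\bar b\,(R-R_c)}\quad(R>R_c),\qquad\qquad
p^2=\frac{b\,a_M}{2\bar b\,(R_c-R)}\quad(R<R_c). \tag{34}
$$

We again take $a_q>0$. Up to powers of $\ell_0$, Eqs. (17) and (31) become

$$
\phi_*\sim\Lambda\Big(\frac{\Lambda}{S_0}\Big)^{p},\qquad\qquad
m_c\sim\Lambda\Big(\frac{\Lambda}{S_0}\Big)^{p/\nu}. \tag{35}
$$

For $m<m_c$ the lowest weakly coupled state is baryonic or mesonic, and its vev $\phi_*$ does not depend on the size of the SUSY breaking. Near $m=m_c$ it jumps to the QCD-like vacuum. Since $m_c\ll\Lambda$, the transition that restores the vector-like symmetries occurs within the domain of the magnetic theory.

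Now let the soft terms come from $n$ messenger flavors of mass $S_0+\theta^2F_0$. The standard results [12] are

$$
\tilde M_g=n\,\alpha_e\frac{F_0}{S_0},\qquad \tilde m_Q^2=n\,\frac{N^2-1}{N}\,\alpha_e^2\,\frac{F_0^2}{S_0^2},
$$

where $\alpha_e=g_e^2/16\pi^2\simeq1/(2b\ell_0)$. Therefore

$$
m\simeq\frac nb\,\frac{F_0}{S_0},\qquad R-R_c=\frac{N^2-1}{N}\Big(\frac1n-\frac1b\Big). \tag{36}
$$

The messengers are integrated out in the weakly coupled electric theory, so no assumption about the magnetic theory at their threshold is needed. Operators suppressed by their mass change the soft masses squared by $O(m^2\Lambda^2/S_0^2)$, which is negligible compared with $\kappa$. By (5), the running electric squark mass squared is positive for $\Lambda\ll\mu\le S_0$, even when $m_0^2<0$.

At small $F_0$ the vacuum is baryonic for $n<b$ and mesonic for $n>b$. The critical gaugino mass and flavor number anticipated in [3] are thus

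$$
\frac{\tilde M_g^2}{\tilde m_Q^2}\bigg|_{\rm crit}=\frac{N(3N-N_f)}{N^2-1},\qquad\qquad N_f^c=3N-n, \tag{37}
$$

at leading order in $\alpha_e(S_0)$. At nonzero SUSY breaking this single critical point opens into the QCD-like window (32).

The model of [3] has $n=1$, so it always lies on the baryonic side, with

$$
p^2=\frac{N\,b^2\,a_q}{(N^2-1)\,\bar b\,(b-1)} . \tag{38}
$$

Some examples are:

| $(N,N_f)$ | $a_q$ | $a_M$ | $\nu$ | $p^2$ | $(p/\nu)^2$ |
|---|---|---|---|---|---|
| $(3,4)$ | $4/9$ | $1/9$ | $1/2$ | $25/24$ | $25/6$ |
| $(4,5)$ | $5/11$ | $1/11$ | $1/3$ | $49/99$ | $49/11$ |
| $(5,7)$ | $1/4$ | $1/2$ | $2/3$ | $10/21$ | $15/14$ |

## 7 Discussion and Conclusions

The IR limits of the magnetic soft masses do not by themselves determine the vacuum. The gaugino mass adds a term that vanishes only as $1/L^2$, and for soft terms generated at weak coupling its coefficient is enhanced by $\ln^2(S_0/\Lambda)$. For $a_q>0$ this term stops the tachyonic fields far below $\Lambda$. The unknown Kähler potential then affects the prefactors in (35), but not the exponents, the symmetry patterns or the leading phase boundaries (32).

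We have not computed the potential at fields of order $\Lambda$. For $|\kappa|\ll m^2$ it is close to the potential of pure anomaly mediation, whose sign there is also left open in [9]. If a deeper state exists outside the weak region, the three vacua are metastable and section 5.2 describes transitions among them. Rescaling fields by $\Lambda$ and lengths by $1/m$ suggests a tunneling action to such a state of order $\Lambda^2/m^2$. The existence of the vacua and the conclusions of section 5.3 hold in either case.

The marginal cases $a_q=0$ (for example $N=23$, $N_f=33$) and $n=b$ require the next order in the expansion. We have not treated the conformal window, where the soft terms decay as powers of the scale [5].

## Appendix A: The contribution of the light fields

Consider a sector of the magnetic theory with at least one flavor, in which all vevs and dynamical scales are at most $\sigma$, with $\sigma\gg m$. We show that the soft terms lower its energy by at most $Cm^2\sigma^2$. The issue is a possible term of order $m\sigma^3$, such as a gaugino condensate produces.

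Suppose first that all fields belong to this sector. The only holomorphic parameter with a $\theta^2$ component is $\Lambda_h$. Rescale one flavor by a chiral spurion,

$$
q_1\to\chi\,q_1,\qquad M^1_j\to\chi^{-1}M^1_j,\qquad \chi=1+O(m)\,\theta^2 .
$$

The Yukawa coupling is invariant. The Konishi anomaly [13] multiplies $\Lambda_h^{\bar b}$ by a nonzero power of $\chi$, so we can choose $\chi$ to cancel its $\theta^2$ component. For $\bar N=1$ the same rescaling acts directly on the determinant term.

The spurions now appear only in D-terms. By holomorphy this remains true in the low energy description, whatever its fields are. Write its Kähler potential as

$$
K^{(0)}+\big(\theta^2K^{(1)}+{\rm h.c.}\big)+\theta^2\bar\theta^2K^{(2)} .
$$

Eliminating the auxiliary fields gives

$$
V=\big\|\partial W+\partial\bar K^{(1)}\big\|^2+V_D-K^{(2)}
\;\ge\;\tfrac12V_{\rm SUSY}-\big\|\partial\bar K^{(1)}\big\|^2-K^{(2)} . \tag{39}
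$$

The norm is taken with the inverse Kähler metric, and we used $\|A+B\|^2\ge\frac12\|A\|^2-\|B\|^2$. The last two terms are of second order in the soft masses. Dimensional analysis bounds them by $Cm^2\sigma^2$, and terms with more spurions are suppressed by further powers of $m/\sigma$. Taking $\sigma=\rho$ gives (27). Taking $\sigma=m\ell^C$ gives the bound for smaller fields.

Now consider a rank-$r$ background with $r<N_f$, and integrate out the heavy flavors. After a holomorphic shift of the light block of $M$, the superpotential is just the Yukawa coupling of the light flavors. The large singular values enter the holomorphic data only through the combination $\Lambda_h^{-\bar b}x_1\cdots x_r$, which sets the low energy scale. For $\bar N=1$ this combination multiplies the determinant of the light block.

Minus the Lagrangian is a concave quadratic function of the auxiliary fields, and $V$ is its maximum. Freezing some auxiliary fields therefore gives a lower bound on $V$. We freeze those of the moduli outside the light sector at the values that yield $V_{\rm pert}$. The large $x_i$ then act on the light sector as spurions with $F_i/x_i=O(m/L)$.

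Since a light flavor is available, the rescaling above removes the $\theta^2$ component of $\Lambda_h^{-\bar b}x_1\cdots x_r$. Applying (39) with $\sigma=\rho_0$ gives $V\ge V_{\rm pert}-Cm^2\rho_0^2$, which is (28).

The explicit potential (25) provides a check. Completing the square in $w$, its first two terms are at least

$$
-\frac{\bar b^2m^2}{\sum_ix_i^{-2}}\;\ge\;-\bar b^2m^2\min_ix_i^2 .
$$

The energy gain is indeed controlled by the lightest flavor.

## Appendix B: Backgrounds of rank greater than $N$

Order the singular values as $x_1\ge\dots\ge x_{N_f}$, and suppose that more than $N$ are large. In this appendix we turn off the soft terms and ignore powers of $L$. Integrate out flavors in order of decreasing mass, for as long as each is heavier than the strong scale of the remaining theory. Let $f$ be the number left, so that $0\le f<\bar N$.

If $f=0$, the energy is the first term of (25). Applying the inequality of means to the $\bar N$ smallest singular values,

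$$
V_{\rm SUSY}\gtrsim w^2\sum_{i>N}\frac1{x_i^2}\ge\bar N\,w^2\Big(\prod_{i>N}x_i\Big)^{-2/\bar N}\sim\Lambda_N^4 .
$$

This is the only case for $\bar N=1$.

If $f\ge1$, scale matching gives the remaining strong scale $\Lambda_L$:

$$
\Lambda_L^{3\bar N-f}\sim\Lambda_N^{2\bar N}\,x_{N+1}\cdots x_{N_f-f}.
$$

Each of the last $\bar N-f$ factors exceeds $\Lambda_L$, so $\Lambda_L\gtrsim\Lambda_N$. Let $\tilde M$ be the remaining block of singlets and $\mathcal N=q\cdot\bar q$ the composite mesons of the remaining flavors. The exact superpotential is [14]

$$
W={\rm Tr}\,\tilde M\mathcal N+(\bar N-f)\Big(\frac{\Lambda_L^{3\bar N-f}}{\det\mathcal N}\Big)^{1/(\bar N-f)} .
$$

It has no supersymmetric vacuum, since the equation for $\tilde M$ requires $\mathcal N=0$, where the second term is singular. By construction $\tilde M\lesssim\Lambda_L$. Dual squark vevs much larger than $\Lambda_L$ cost tree-level energy, because for $f<\bar N$ every D-flat direction has $\mathcal N\ne0$.

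The minimum energy of this sector is thus positive, and its only scale is $\Lambda_L$. Hence $V_{\rm SUSY}\gtrsim\Lambda_L^4\gtrsim\Lambda_N^4$, as used in (29).

## References

[1] N. Seiberg, Nucl. Phys. B435, 129 (1995); Phys. Rev. D49, 6857 (1994).

[2] N. Evans, S. D. H. Hsu and M. Schwetz, Phys. Lett. B355, 475 (1995); O. Aharony, J. Sonnenschein, M. E. Peskin and S. Yankielowicz, Phys. Rev. D52, 6157 (1995); E. D'Hoker, Y. Mimura and N. Sakai, Phys. Rev. D54, 7724 (1996).

[3] H.-C. Cheng and Y. Shadmi, "Duality in the Presence of Supersymmetry Breaking," hep-th/9801146.

[4] N. Arkani-Hamed and R. Rattazzi, "Exact results for non-holomorphic masses in softly broken supersymmetric gauge theories," hep-th/9804068.

[5] M. A. Luty and R. Rattazzi, "Soft Supersymmetry Breaking in Deformed Moduli Spaces, Conformal Theories and $\mathcal N=2$ Yang-Mills Theory," hep-th/9908085.

[6] S. Abel, M. Buican and Z. Komargodski, "Mapping Anomalous Currents in Supersymmetric Dualities," arXiv:1105.2885.

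[7] C. Vafa and E. Witten, Nucl. Phys. B234, 173 (1984).

[8] H. Murayama, "Some Exact Results in QCD-like Theories," Phys. Rev. Lett. 126, 251601 (2021).

[9] C. Csáki, A. Gomes, H. Murayama, B. Noether, D. R. Varier and O. Telem, "A Guide to AMSB QCD," arXiv:2212.03260.

[10] A. Luzio and L.-X. Xu, arXiv:2202.01239; C. H. de Lima and D. Stolarski, arXiv:2307.13154.

[11] S. Coleman and E. Weinberg, Phys. Rev. D7, 1888 (1973); in the context of anomaly mediation, A. Pomarol and R. Rattazzi, hep-ph/9903448.

[12] M. Dine, A. E. Nelson, Y. Nir and Y. Shirman, Phys. Rev. D53, 2658 (1996); G. F. Giudice and R. Rattazzi, Nucl. Phys. B511, 25 (1998).

[13] K. Konishi, Phys. Lett. B135, 439 (1984).

[14] I. Affleck, M. Dine and N. Seiberg, Nucl. Phys. B241, 493 (1984).
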